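\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\str}{\mathfrak{str}}
\newcommand{\cc}{\mathbb C}
\newcommand{\hh}{\mathbb H}
\newcommand{\rr}{\mathbb R}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
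\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Complex structures on pseudo-Euclidean motion groups]{Complex structures on pseudo-Euclidean and other affine motion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which pseudo-Euclidean motion groups $E(p,q)$ carry left invariant complex structures. If $C$ is any compact Lie group, then $C\times E(p,q)$ has such a structure if and only if its dimension is even and $pq$ is even. This extends the theorems of Barberis and Dotti on $E(n)$ and $E(4k+2,1)$ to their exact range of validity. In particular, the Poincar\'e group of four dimensional spacetime has no left invariant complex structure, even after multiplication by a torus.

More generally, let $\fg$ be a real form of a complex simple Lie algebra. We prove that all even dimensional semidirect products $\fg\ltimes V$ admit complex structures if and only if $\fg$ has a compact Cartan subalgebra. The obstruction comes from symmetric cones and from Kostant's description of the exterior algebra of an abelian nilradical.
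\end{abstract}

\maketitle

\section{Introduction}

To give a left invariant complex structure on a Lie group with Lie algebra $\fl$ is to give a complex subalgebra $\fq$ of $\fl^{\cc}$ such that
\begin{equation}\label{split}
\fl^{\cc}=\fq\oplus\ov{\fq}.
\end{equation}
We then call $\fq$ a complex structure on $\fl$. The dimension of $\fl$ must be even, and one may ask for which classes of Lie algebras this is the only condition.

It is the only condition for compact Lie algebras, by work of Samelson [\ref{sam}] and Wang [\ref{wang}], and for reductive ones, by work of Morimoto [\ref{mor}]. Malyshev [\ref{mal1}], [\ref{mal2}] described the homogeneous complex manifolds of semisimple groups of inner type and of $SO(2k+1,2l+1)$. D.~Snow [\ref{dsn}] classified the regular complex structures on reductive groups. Outside the inner type there can be non-regular ones: Kwong and Mainenti [\ref{km}] recently found one on the Lorentz algebra $\fso(3,1)$. For solvable Lie algebras, even dimension is not sufficient, already in dimension four (see [\ref{jsn}], [\ref{ov}]).

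Less is known about semidirect products $\fg\ltimes V$ of a reductive Lie algebra and a module. The basic example is the Lie algebra $\fe(p,q)=\fso(p,q)\ltimes\rr^{p,q}$ of the isometry group $E(p,q)$ of $\rr^{p,q}$. The main theorem of Barberis and Dotti [\ref{bd}, Theorem 3.6] says that $\fe(n)$ or $\rr\oplus\fe(n)$, whichever has even dimension, admits a complex structure. They obtained the same conclusion for the Poincar\'e algebras $\fe(4k+2,1)$ and suggested that it might extend to other geometries. Later work treats six dimensional algebras [\ref{co}], [\ref{ou}], the extension of a complex structure from an ideal [\ref{cco}], and tangent algebras of compact Lie algebras [\ref{pham}].

In this article we find the exact range of the theorem of Barberis and Dotti. Our main results are the following.
\begin{itemize}
\item For any compact Lie algebra $\fc$, for instance $\fc=\rr^s$ with $s\geq0$, the algebra $\fc\oplus\fe(p,q)$ admits a complex structure if and only if its dimension and $pq$ are both even (Theorem~\ref{signature}).
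\item For a real form $\fg$ of a complex simple Lie algebra, every even dimensional $\fg\ltimes V$ admits a complex structure if and only if $\fg$ has a compact Cartan subalgebra (Theorem~\ref{dichotomy}).
\end{itemize}

Section 3 contains the existence statements, which come from an adaptation of Samelson's construction. They also apply to the Galilean, similarity and special affine algebras in all dimensions.

Section 4, the main part of the paper, proves the converse statements. We make no regularity assumption on the complex structure and assume no compatibility with the semidirect decomposition. After a change of real form, the relevant modules become Euclidean Jordan algebras, and one argument covers them all. For $\fe(3,1)$, the obstruction originates in the fact that complex conjugation exchanges self-dual and anti-self-dual bivectors.

\section{Preliminaries}

All Lie algebras and modules are finite dimensional. In $\fg\ltimes V$ the module $V$ is an abelian ideal. A bar denotes complex conjugation. The endomorphism $J$ of $\fl$ attached to \eqref{split} is the one whose $i$-eigenspace is $\fq$. We shall use Samelson's construction in the following form.

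\begin{lem}\label{extend}
Let $D$ be a derivation of $\fl$ which is diagonalizable over $\cc$ with eigenvalues in $i\rr$. Then $\ker D$ has even codimension, and every complex structure $\fq_0$ on $\ker D$ extends to $\fl$.
\end{lem}

\begin{proof}
Let $\fl_t\subset\fl^{\cc}$ be the eigenspace for $it$. Since $[\fl_t,\fl_u]\subset\fl_{t+u}$ and $\ov{\fl_t}=\fl_{-t}$, the space $\fq_0\oplus\bigoplus_{t>0}\fl_t$ is a subalgebra satisfying \eqref{split}.
\end{proof}

Let $\fg$ be reductive, let $\fk$ be the fixed algebra of a Cartan involution of $[\fg,\fg]$, and let $\ft$ be maximal abelian in $\fk$. The centralizer $\fh$ of $\ft$ in $\fg$ is a Cartan subalgebra, called \emph{fundamental}. In every module, the elements of $\ft$ are diagonalizable over $\cc$ with eigenvalues in $i\rr$. A semisimple $\fg$ is of \emph{inner type} if $\fh=\ft$, that is, if it has a compact Cartan subalgebra. The real forms of complex simple Lie algebras which are not of inner type are
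\begin{equation}\label{outer}
\begin{gathered}
\fsl(n,\rr)\ \ (n\geq3),\qquad \fsl(m,\hh)\ \ (m\geq2),\qquad E_{6(6)},\qquad E_{6(-26)},\\
\fso(p,q)\ \ (pq\text{ odd},\ p+q\geq8).
\end{gathered}
\end{equation}
See [\ref{kn}, Chapter VI] for these facts.

The next two lemmas allow us to move a subalgebra by complex automorphisms and to change the real form.

\begin{lem}\label{dense}
Let $\mathbf A\subset GL(n,\cc)$ be a connected algebraic group stable under complex conjugation, and let $\mathcal U\subset\mathbf A$ be non-empty and Zariski open. Then $\{b\in\mathbf A: b^{-1}\ov b\in\mathcal U\}$ is dense in $\mathbf A$ for the ordinary topology.
\end{lem}

\begin{proof}
Let $f\neq0$ be a regular function vanishing outside $\mathcal U$. For a real element $X$ of the Lie algebra of $\mathbf A$, the real analytic function $b\mapsto f(b^{-1}\ov b)$ takes the value $f(\exp iX)$ at $b=\exp(-iX/2)$. As $f\circ\exp$ is holomorphic and non-zero, these values do not all vanish. So the zero set of the function has empty interior.
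\end{proof}

\begin{lem}\label{twist}
Let $\sigma,\tau$ be the conjugations of two real forms of a complex Lie algebra. Suppose that $\sigma\tau$ lies in the identity component $\mathbf A$ of its automorphism group. If one of the real forms admits a complex structure, so does the other.
\end{lem}

\begin{proof}
Let $\fq$ be a subalgebra complementary to $\sigma\fq$. The set of $a\in\mathbf A$ with $\fq\cap a\tau\fq=0$ is Zariski open and contains $\sigma\tau$. By Lemma~\ref{dense} it contains some $b^{-1}\ov b$, where $\ov b=\tau b\tau$. Then $b\fq$ is complementary to $\tau b\fq$.
\end{proof}

\section{Existence of complex structures on affine motion algebras}

\subsection{Pseudo-Euclidean and Galilean algebras}\label{examples}
Let $n=p+q$ and $j=\lfloor p/2\rfloor+\lfloor q/2\rfloor$. Choose an orthonormal basis $e_1,\dots,e_n$ of $\rr^{p,q}$ such that $e_{2a-1},e_{2a}$ span a definite plane for $1\leq a\leq j$. Let $h_a\in\fso(p,q)$ be the rotation of this plane with $h_ae_{2a-1}=e_{2a}$, and put $h=\sum t_ah_a$ with $t_1>\dots>t_j>0$. Lemma~\ref{extend} applies to $\ad h$, whose kernel in $\fe(p,q)$ is
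\begin{equation}\label{kernel}
\rr^j\oplus\fe(p_0,q_0),
\end{equation}
where $p_0,q_0\in\{0,1\}$ are the residues of $p,q$ modulo $2$. This kernel is abelian exactly when $pq$ is even.

The Galilean algebra $\mathcal G(n,1)$ is spanned by $\fso(n)$, boosts, space translations and the time translation. Here the kernel of $\ad h$ is abelian for even $n$. For odd $n$ it is the sum of $\rr^j$ and a three dimensional Heisenberg algebra with basis $x,y,[x,y]$. The sum of the latter with a line $\rr z$ has the complex structure $Jx=y$, $J[x,y]=z$. We have proved:

\begin{prop}\label{first}
Let $\fl$ be $\fe(p,q)$ with $pq$ even, or $\mathcal G(n,1)$. Then $\rr^s\oplus\fl$ admits a complex structure whenever its dimension is even.
\end{prop}

\begin{rem}
Identifying $\fso(p,q)$ with $\Lambda^2\rr^{p,q}$, the structure on $\rr^s\oplus\fe(p,q)$ is arbitrary on $\ker\ad h$ and satisfies
\[
Je_{2a-1}=e_{2a},\qquad J(e_{2a-1}\wedge e_l)=e_{2a}\wedge e_l\qquad(a\leq j,\ l>2a).
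\]
These are the formulas used in [\ref{bd}] for $q=0$. Let $n=4k+3$, and set $Jh_{2a-1}=h_{2a}$ for $a\leq k$ and $Jh_{2k+1}=e_{4k+3}$. If $\fl_l$ denotes the motion algebra of the span of $e_1,\dots,e_l$, then the inclusions
\[
\fl_{4k}\subset\fl_{4k+1}\oplus\rr e_{4k+2}\subset\fl_{4k+2}\oplus\rr e_{4k+3}\subset\fl_{4k+3}
\]
are holomorphic. Thus the chain of [\ref{bd}, Theorem 3.6] exists in every signature with $p+q=4k+3$.
\end{rem}

\subsection{Arbitrary modules}
The same method gives a criterion in terms of weights.

\begin{prop}\label{exist}
Let $\fg$ be a real reductive Lie algebra with fundamental Cartan subalgebra $\fh$, and let $V$ be a completely reducible module. Let $\Sigma$ be the set of non-zero weights of $V^{\cc}$ which are real on $\fh$ and have odd multiplicity. If $\Sigma$ is linearly independent and $\fg\ltimes V$ has even dimension, then $\fg\ltimes V$ admits a complex structure.
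\end{prop}

\begin{proof}
For generic $h\in\ft$ the kernel of $\ad h$ is $\fh\ltimes V^{\ft}$, where $V^{\ft}$ is the subspace annihilated by $\ft$. By Lemma~\ref{extend} it is enough to treat this even dimensional algebra. Real weights vanish on $\ft$, so there is a decomposition of $\fh$-modules $V^{\ft}=V'\oplus V''$ in which $V'$ is the sum of $V^{\fh}$ and one eigenline for each element of $\Sigma$. The real weights of $V''$ have even multiplicity and its other weights come in conjugate pairs. Hence $(V'')^{\cc}=W\oplus\ov W$ for an $\fh$-stable $W$.

Since $\Sigma$ is independent, $\fh\ltimes V'$ is a direct sum of copies of $\mathfrak{aff}(\rr)$ and an abelian algebra of even dimension. It is therefore a direct sum of two dimensional ideals, and has a complex structure $\fq'$. Then $\fq'\oplus W$ is a complex structure on $\fh\ltimes V^{\ft}$.
\end{proof}

\begin{corol}\label{list}
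Let $\fc$ be a compact Lie algebra. In each of the following cases $\fc\oplus(\fg\ltimes V)$ admits a complex structure, provided that its dimension is even:
\begin{enumerate}
\item[(i)] $\fg$ is semisimple of inner type and $V$ is arbitrary;
\item[(ii)] $\fg$ is reductive and $V$ is the adjoint module;
\item[(iii)] $\fg$ is $\fgl(n,\rr)$, $\fsl(n,\rr)$, or $\fso(p,q)$ with $pq$ even, and $V$ is the standard module;
\item[(iv)] $\fg=\rr\,\mathrm{id}\oplus\fso(p,q)$ and $V=\rr^{p,q}$, for any $p,q$.
\end{enumerate}
\end{corol}

\begin{proof}
Apply the proposition to $\fc\oplus\fg$. In (i) and (ii) no non-zero weight vanishes on $\ft$. In (iii), $\dim V^{\ft}\leq1$, except for $\fso(2)$, which has no real weight. In (iv) there are at most two real weights, and they take the value $1$ on $\mathrm{id}$.
\end{proof}

Case (ii) for compact $\fg$ is due to Pham [\ref{pham}], and the case of $\fgl(2n,\rr)$ is [\ref{bd}, Corollary 3.5].

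\section{Obstructions from symmetric cones}

When $pq$ is odd the construction above stops at the kernel $\rr^j\oplus\fe(1,1)$. This alone does not exclude complex structures, since they need not preserve the kernel (see Remark~\ref{sharp}). We therefore study arbitrary subalgebras $\fq$ with $\fq+\ov\fq=\fl^{\cc}$. We first show that, after moving $\fq$, its translations are annihilated by a linear form which is positive on an invariant cone. A convexity argument then gives a contradiction.

\subsection{Euclidean Jordan algebras}
Let $V$ be a simple Euclidean Jordan algebra of rank $r\geq1$, with unit $e$, trace $\tr$, determinant $\Delta$ and open symmetric cone $\Omega$. Write $L(x)$ for multiplication by $x$. The Lie algebra $\str(V)$ of the linear automorphism group $\Aut(\Omega)$ is generated by the $L(x)$. It equals $\rr\,\mathrm{id}\oplus\fg$, where the traceless part $\fg$ is semisimple. Let $G$ and $\widehat G=\cc^*G$ be the connected subgroups of $GL(V^{\cc})$ with Lie algebras $\fg^{\cc}$ and $\str(V)^{\cc}$.

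Each $L(x)$ is symmetric for the inner product $\tr(xy)$, so these groups are stable under transposition. We use this inner product to transfer the rank and $\Delta$ to linear forms, on which the groups act by $g\xi=\xi\circ g^{-1}$. Then $\Omega$ corresponds to the dual cone $\Omega^*$, and $e$ to the form $\tr$. We need the following standard facts (see [\ref{fk}, Chapters I--V, VIII and X]).

\begin{enumerate}
\item[(J1)] $\Aut(\Omega)$ acts properly on $\Omega$, its identity component is transitive, and $G$ preserves $\Delta$. The $\widehat G$-orbits in $V^{\cc}$ are the sets of elements of a given rank $k$, $0\leq k\leq r$. The elements of rank at most $k$ form a Zariski closed set.
\item[(J2)] An element $x\in V$ of rank $k$ can be written as $\sum_{a=1}^k\lambda_ac_a$, with $\lambda_a\neq0$ and orthogonal primitive idempotents $c_a$. Let $c=\sum c_a$, and let $V=V_1\oplus V_{1/2}\oplus V_0$ be the eigenspace decomposition of $L(c)$. Then $V_0V_1=0$ and $\str(V)x=V_1\oplus V_{1/2}=V_0^{\perp}$. If $k<r$, then $V_0$ is a simple Euclidean Jordan algebra of rank $r-k$ with closed cone $V_0\cap\operatorname{cl}\Omega$. In particular, an element of $\str(V)$ preserving $V_0$ restricts to an element of $\str(V_0)$.
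\item[(J3)] $V^{\cc}$ is the abelian nilradical, and $\str(V)^{\cc}$ a Levi factor, of a parabolic subalgebra of a complex simple Lie algebra (the Kantor--Koecher--Tits algebra). In particular, the weight spaces of $V^{\cc}$ are lines.
\end{enumerate}

We also use Kostant's theorem [\ref{kos}, Theorem 5.14 and \S8]: the exterior algebra of an abelian nilradical is multiplicity free under the Levi factor, and its highest weight vectors are exterior products of root vectors.

\begin{lem}\label{null}
Let $\dim V=2d$, and let $M$ be an isotypic component of $\Lambda^dV^{\cc}$ under $G$, or equivalently under $\widehat G$. Then $M\wedge\ov M=0$.
\end{lem}

\begin{proof}
Let $\fh\supset\ft$ be a fundamental Cartan subalgebra of $\str(V)$. Choose $h\in\ft$ on which no root vanishes, and call a root $\alpha$ positive if $-i\alpha(h)>0$. Conjugation exchanges the positive and negative root spaces. By (J3) and Kostant's theorem, $M$ is irreducible, with a highest weight vector $\omega$ which is a product of $d$ weight vectors of $V^{\cc}$. Since $\ov\omega$ is a lowest weight vector of $\ov M$, the tensor $\omega\otimes\ov\omega$ generates $M\otimes\ov M$. So it suffices to show that $\omega\wedge\ov\omega=0$.

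If this fails, conjugation fixes none of the $2d$ weight lines. Choose $X\in\fh$ such that $\exp X$ has distinct eigenvalues. As $\exp X$ preserves the pointed convex cone $\operatorname{cl}\Omega$, it has an eigenvector there by the Perron--Frobenius theorem. This is a real weight vector, a contradiction.
\end{proof}

\begin{lem}\label{moves}
Let $H$ be $G$ or $\widehat G$, and assume that $H$ contains a scalar $\zeta\neq1$. Let $N=V^{\cc}\oplus\cc^{\epsilon}$, where $\epsilon\in\{0,1\}$ and $H$ acts trivially on $\cc^{\epsilon}$. Suppose that $N=A\oplus\ov A$. For $h\in H$ near $1$, let $\pi_h$ be the projection of $N$ onto $hA$ along $\ov A$. Then there is a polynomial $\phi$ on $\End(N)$, invariant under conjugation by $H$, such that $\phi(\pi_h)$ is not constant on any neighborhood of $1$.
\end{lem}

\begin{proof}
Let $d=\dim A$ and let $\omega$ span $\Lambda^dA$. Write $\Lambda^dN=\bigoplus M_j$ for the isotypic decomposition, $P_j$ for its projections, and $\omega_j=P_j\omega$. Identify $\Lambda^{2d}N$ with $\cc$ by a real volume element, and put
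\[
\phi_j(T)=\Tr(P_j\circ\Lambda^dT),\qquad f_j(h)=h\omega_j\wedge\ov\omega,\qquad f=\sum_jf_j .
\]
The polynomials $\phi_j$ are $H$-invariant and $f(1)\neq0$. The operator $\Lambda^d\pi_h$ sends $u$ to $f(h)^{-1}(u\wedge\ov\omega)\,h\omega$. Hence $\phi_j(\pi_h)=f_j(h)/f(h)$.

Suppose that all these quotients are constant near $1$. Then each $f_j$ is a constant multiple of $f$ on the connected group $H$. Non-zero matrix coefficients of distinct isotypic components are linearly independent. Therefore $f_j(1)\neq0$ for exactly one index $j$.

The exterior product is a perfect pairing on $\Lambda^dN$ with values in a one dimensional module, and conjugation permutes the isotypic components. So for each $l$ there is a unique $l'$ with $M_l\wedge\ov{M_{l'}}\neq0$, and $l''=l$. It follows that
\[
f_{j'}(1)=\omega_{j'}\wedge\ov{\omega_j}=\pm\,\ov{\omega_j\wedge\ov{\omega_{j'}}}=\pm\ov{f_j(1)}\neq0 .
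\]
Thus $j'=j$, that is, $M_j\wedge\ov{M_j}\neq0$.

If $\epsilon=0$ this contradicts Lemma~\ref{null}. If $\epsilon=1$, the central element $\zeta$ acts by different scalars on the two summands of
\[
\Lambda^dN=\Lambda^dV^{\cc}\oplus(\Lambda^{d-1}V^{\cc}\wedge\cc^{\epsilon}),
\]
so $M_j$ lies in one of them. Each summand is stable under conjugation and has zero product with itself, because $\dim V=2d-1$. This is again a contradiction.
\end{proof}

\subsection{Subalgebras transverse to their conjugates}
In this subsection $V$ is one of the following Jordan algebras, where $m\geq2$. The group $G$ is the image of the complex group $\widetilde G$, and $\widetilde G_e$ is the stabilizer of $e$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c|c}
V&r&\fg&V^{\cc}&\widetilde G&\widetilde G_e\\ \hline
\rr^{2m-1,1}&2&\fso(2m-1,1)&\cc^{2m}&SO_{2m}&SO_{2m-1}\\
\Sym_{2m-1}(\rr)&2m-1&\fsl(2m-1,\rr)&S^2\cc^{2m-1}&SL_{2m-1}&SO_{2m-1}\\
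\Herm_m(\cc)&m&\fsl(m,\cc)&\cc^m\otimes\cc^m&SL_m^{\,2}&SL_m\\
\Herm_m(\hh)&m&\fsl(m,\hh)&\Lambda^2\cc^{2m}&SL_{2m}&Sp_{2m}\\
\Herm_3(\mathbb O)&3&E_{6(-26)}&\cc^{27}&E_6&F_4
\end{array}
\end{equation}
In each row the center of $\widetilde G$ maps onto the group of $r$th roots of unity. If $tg$ fixes $e$, with $t\in\cc^*$ and $g\in G$, then $t^r=1$ by the invariance of $\Delta$, and so $tg\in G$. The stabilizer of $e$ in $\widehat G$ is therefore the image of $\widetilde G_e$. Transposing, we get the only two properties of the list that will be used:
\begin{enumerate}
\item[(P1)] $G$ contains a scalar different from $1$;
\item[(P2)] the stabilizer of the form $\tr$ in $\widehat G$ is connected.
\end{enumerate}
Note that (P1) fails for $V=\rr^{2k,1}$, in agreement with Proposition~\ref{first}.

\begin{prop}\label{key}
Let $\fp$ be a subalgebra of $\fg^{\cc}$ with $\fp+\ov\fp=\fg^{\cc}$. Let $W\subset V^{\cc}$ be a $\fp$-stable subspace such that the span $\fp W$ contains no non-zero real vector. Then:
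\begin{enumerate}
\item[(i)] $W$ is annihilated by a real linear form of rank $r$;
\item[(ii)] for all $g$ in a non-empty open subset of $G$, some element of $\Omega^*$ annihilates $gW$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) \emph{Step 1.} We construct $\epsilon\in\{0,1\}$ and a $\fp$-stable subspace $Z$ of $V^{\cc}\oplus\cc^{\epsilon}$ such that
\begin{equation}\label{D}
Z\oplus\ov Z=(W+\ov W)\oplus\cc^{\epsilon}.
\end{equation}
Here $G$ acts trivially on $\cc^{\epsilon}$. Choose a subspace $W_1$ maximal subject to $\fp W\subset W_1\subset W$ and $W_1\cap\ov{W_1}=0$. Let $T$ be the image of $W$ in $V^{\cc}/(W_1\oplus\ov{W_1})$. By maximality, every vector of $T$ is proportional to its conjugate. Hence $T=\ov T$ and $\dim T\leq1$. If $T=0$, take $\epsilon=0$ and $Z=W_1$. Otherwise choose $w\in W$ whose image in $T$ is real and non-zero, and take $\epsilon=1$ and $Z=W_1\oplus\cc(w,i)$. In both cases \eqref{D} holds and $\fp Z\subset W_1\subset Z$.

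Denote the space \eqref{D} by $D$, and its projection onto $Z$ along $\ov Z$ by $\pi$.

\smallskip
\emph{Step 2.} Let $F\subset(V^{\cc})^*$ be the annihilator of $W+\ov W$, and let $k$ be the largest rank of an element of $F$. Since $F=\ov F$, this rank is attained by a real form $\xi\in F$. Assume that $k<r$. For a form $\eta$ of rank $k$ put
\[
N_\eta=\{v\in V^{\cc}:\eta(Xv)=0\text{ for all }X\in\str(V)^{\cc}\}\oplus\cc^{\epsilon}.
\]
Then $N_{g\eta}=gN_\eta$ for $g\in G$. We claim that
\begin{equation}\label{stable}
N_\eta\subset D\quad\text{and}\quad\pi N_\eta\subset N_\eta\qquad\text{for all }\eta\in F\text{ of rank }k.
\end{equation}
By (J1), a neighborhood of $\eta$ in $F$ lies in the orbit $\widehat G\eta$. So $F$ is contained in the tangent space $\str(V)^{\cc}\eta$, and passing to annihilators gives $N_\eta\subset D$.

Extend $\eta$ by zero on $\cc^{\epsilon}$, so that it vanishes on $D$. Write $v\in N_\eta$ as $z+z'$ with $z\in Z$ and $z'\in\ov Z$. Then $\eta(z)=0$, and $\eta(Xz)=0$ for $X\in\fp$. For $X\in\ov\fp$ we have $\eta(Xz)=\eta(Xv)-\eta(Xz')=0$. As $\str(V)^{\cc}=\cc\,\mathrm{id}+\fp+\ov\fp$, this shows that $z\in N_\eta$ and proves \eqref{stable}.

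\smallskip
\emph{Step 3.} Apply (J2) to the element of $V$ corresponding to $\xi$. By \eqref{stable},
\[
N:=N_\xi=V_0^{\cc}\oplus\cc^{\epsilon}=A\oplus\ov A,\qquad A=N\cap Z .
\]
Since $V_0$ is the lowest eigenspace of $L(c)$, the stabilizer $G_N$ of $N$ contains the parabolic subgroup defined by the non-positive eigenspaces of $\ad L(c)$. So $G_N$ is connected, and the orbit $G\cdot N$ in the Grassmannian is projective. Let $H$ be the image of $G_N$ in $GL(V_0^{\cc})$.

If $k=0$, then $V_0=V$ and $H=G$. If $k>0$, consider the operators
\[
L(y)-\frac{\tr y}{k}\,L(c),\qquad y\in V_0 .
\]
They are symmetric, and they lie in $\fg$ because $\Tr L(\cdot)$ is proportional to $\tr$. They act as scalars on $V_1$, so they preserve the line $\cc\xi$. On $V_0$ they act as $L(y)$, so their restrictions generate $\str(V_0)$. By (J2), $H$ is then the group $\widehat G$ of the Jordan algebra $V_0$.

In both cases Lemma~\ref{moves} applies to $V_0$, $H$ and $N=A\oplus\ov A$; for $k=0$ we use (P1). Also, in both cases every $h\in H$ near $1$ is induced by some $g\in G$ near $1$ with $g\xi\in\cc^*\xi$.

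\smallskip
\emph{Step 4.} Let $\phi$ be the polynomial given by Lemma~\ref{moves}. The set
\[
Y=\{N'\in G\cdot N:\ N'\subset D,\ \pi N'\subset N'\}
\]
is a closed subvariety of $G\cdot N$. For $b\in G$ with $bN\in Y$ put
\[
\Phi(bN)=\phi\big(b^{-1}\pi b|_N\big).
\]
This is well defined because $\phi$ is $H$-invariant. It is holomorphic on $Y$ because $G\to G\cdot N$ has local holomorphic sections. Since $Y$ is compact, $\Phi$ is locally constant.

Take $h\in H$ near $1$ and $g$ as in Step 3. Since $\fp+\ov\fp=\fg^{\cc}$, we can write $g=b^{-1}a$ with $a\in\exp\fp$ and $b\in\exp\ov\fp$, both near $1$. The form $\eta=a\xi$ has rank $k$ and annihilates $aW=W$. It lies in $\cc^*b\xi$, so it also annihilates $b\ov W=\ov W$. Thus $\eta\in F$, and $N_\eta=aN=bN$ belongs to $Y$ by \eqref{stable}.

As $aZ=Z$ and $b\ov Z=\ov Z$, the restriction of $\pi$ to $N_\eta$ is the projection onto $aA$ along $b\ov A$. Therefore $b^{-1}\pi b|_N=\pi_h$, and $\phi(\pi_h)=\Phi(bN)=\Phi(N)$ for all $h$ near $1$. This contradicts the choice of $\phi$. Hence $k=r$.

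\smallskip
(ii) Let $\delta=\dim(W+\ov W)$. The dimension of $W+g\ov W$ equals $\delta$ for $g\in\exp\fp\cdot\exp\ov\fp$, which is a neighborhood of $1$ in $G$. So $\delta$ is the largest value of this dimension on $G$, and hence on $\widehat G$.

By (i) and (J1) there is $a\in\widehat G$ with $a\xi=\tr$. Let $B$ be the stabilizer of $\tr$ in $\widehat G$, and put $W'=aW$. The set
\[
\{u\in B:\dim(W'+u\ov{W'})=\delta\}
\]
is Zariski open in $B$. It contains $a\ov a^{\,-1}$, which lies in $B$ because $\xi$ and $\tr$ are real. By (P2) and Lemma~\ref{dense}, it contains $b^{-1}\ov b$ for some $b\in B$.

For $g_0=ba$, the space $g_0W+\ov{g_0W}$ therefore has dimension $\delta$, and it is annihilated by $\tr\in\Omega^*$. For $g$ near $g_0$ the dimension of $gW+\ov{gW}$ remains $\delta$, by maximality. Its real annihilator then varies continuously, and continues to meet the open cone $\Omega^*$. Finally, scalars do not move $W$, so we may take $g_0$ in $G$.
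\end{proof}

\begin{lem}\label{orbit}
Let $K$ be a connected Lie group with a proper homomorphism to $\Aut(\Omega)\cap G$. Let $R\subset V$ be a $K$-stable subspace annihilated by an element of $\Omega^*$. Then an affine action of $K$ on $V/R$ whose linear part is the induced representation has no open orbit.
\end{lem}

\begin{proof}
By (J1) we may assume that $\tr$ annihilates $R$. The group $K$ acts properly on the manifold
\[
S=\{\eta\in\Omega^*:\ \eta|_R=0,\ \Delta(\eta)=1\}.
\]
Like every proper action, this one has a cut-off function: a smooth $\beta\geq0$ on $S$ whose support meets the $K$-saturation of each compact set in a compact set, and such that $\int_K\beta(g\eta)\,dg=1$ for all $\eta$. Here $dg$ is a right Haar measure. Write the affine action as $g\cdot x=gx+\gamma(g)$, and define on $S\times V/R$
\[
\Psi(\eta,x)=\int_K\beta(g\eta)\,(g\eta)(g\cdot x)\,dg=\eta(x)+\psi(\eta),
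\]
where $\psi(\eta)=\int_K\beta(g\eta)\,(g\eta)(\gamma(g))\,dg$. The function $\Psi$ is smooth and $K$-invariant. If $\eta$ is a critical point of $\Psi(\cdot,x)$, differentiating this invariance shows that the non-zero form $\eta$ annihilates the tangent space of $K\cdot x$ at $x$. That orbit is then not open.

By the inequality of arithmetic and geometric means, $\eta(e)\geq r$ on $S$, with equality only at $\eta=\tr$. Fix a compact neighborhood $S_0$ of $\tr$ in $S$. For large $t$, the values of $\Psi(\cdot,te+R)$ on the boundary of $S_0$ exceed its value at $\tr$. The same holds for $\Psi(\cdot,x)$ when $x$ is near $te+R$, so this function has a local minimum. We have found a non-empty open set of points whose orbits are not open. The points with open orbit form a Zariski open subset of $V/R$, which must therefore be empty.
\end{proof}

\begin{teo}\label{cones}
Let $(\fg,V)$ be one of the pairs in \eqref{table}, let $\fc$ be a compact Lie algebra, and let $\fl=\fc\oplus(\fg\ltimes V)$. If $\fq$ is a complex subalgebra with $\fq+\ov\fq=\fl^{\cc}$, then $[\fq,\fq]$ contains a non-zero element of $V$. In particular, $\fl$ admits no complex structure.
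\end{teo}

\begin{proof}
Suppose that $[\fq,\fq]\cap V=0$. Let $C$ be a compact connected group of real matrices with Lie algebra $\fc$. Then $\fl^{\cc}$ is the Lie algebra of the algebraic group $\mathbf A=(C^{\cc}\times G)\ltimes V^{\cc}$. A subalgebra and its algebraic hull have the same derived algebra [\ref{bor}, Corollary 7.9]. So we may assume that $\fq$ is the Lie algebra of a connected algebraic subgroup $Q$.

Let $W=\fq\cap V^{\cc}$, and let $\fp$ be the projection of $\fq$ to $\fg^{\cc}$. Then $\fp+\ov\fp=\fg^{\cc}$ and $\fp W\subset W\cap[\fq,\fq]$, so Proposition~\ref{key} applies. By Lemma~\ref{dense}, the elements $b\in\mathbf A$ with $\Ad(b)\fq+\ov{\Ad(b)\fq}=\fl^{\cc}$ are dense. Choose one whose $G$-component lies in the open set of Proposition~\ref{key}(ii), and replace $Q$ by $bQb^{-1}$. We still have $\fq+\ov\fq=\fl^{\cc}$, and now an element of $\Omega^*$ annihilates the space $R=\{\im w:w\in W\}$ of imaginary parts.

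The image $P$ of $Q$ in $C^{\cc}\times G$ is closed. The kernel of $Q\to P$ is $W$, since algebraic subgroups of a vector group are connected. Let $K$ be the identity component of the group of real elements of $P$. It preserves $R$, and it maps properly to $\Aut(\Omega)\cap G$ because $C$ is compact. For $g\in K$ choose $(g,v)\in Q$ and set
\[
g\cdot x=gx+\im v \pmod R .
\]
This is a well defined smooth affine action of $K$ on $V/R$.

The equality $\fq+\ov\fq=\fl^{\cc}$ says that $\im\colon\fq\to\fl$ is onto. Hence each $y\in V$ is the imaginary part of some $(X,v)\in\fq$. Here $X$ is real, so it lies in the Lie algebra of $K$, and the vector field it generates takes the value $y+R$ at the origin. The orbit of the origin is therefore open, contrary to Lemma~\ref{orbit}.

The last assertion follows because a complex structure contains no non-zero real vector.
\end{proof}

\subsection{Main results}
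We now combine Theorem~\ref{cones} with a change of real form.

\begin{teo}\label{signature}
Let $p,q\geq0$ and let $\fc$ be a compact Lie algebra, possibly zero. Then $\fc\oplus\fe(p,q)$ admits a complex structure if and only if its dimension is even and $pq$ is even.
\end{teo}

\begin{proof}
The conditions are sufficient by Corollary~\ref{list}(iii). Let $p$ and $q$ be odd, and suppose first that $p+q=2m\geq4$. Realize $\rr^{p,q}$ as $\rr^p\oplus i\rr^q\subset\cc^{2m}$, and $\rr^{2m-1,1}$ likewise. The product of the two conjugations of $\cc^{2m}$ is a diagonal matrix with $q-1$ entries $-1$ and the other entries $1$. It lies in the connected group $SO(2m,\cc)$. By Lemma~\ref{twist} and Theorem~\ref{cones}, $\fc\oplus\fe(p,q)$ has no complex structure.

If $\fc\oplus\fe(1,1)$ had a complex structure, so would $\fc\oplus\rr^2\oplus\fe(1,1)$. By \eqref{kernel} and Lemma~\ref{extend} it would extend to $\fc\oplus\rr\oplus\fe(3,1)$, which has just been excluded.
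\end{proof}

Since $\dim\fe(n-1,1)=n(n+1)/2$, we obtain:

\begin{corol}
Let $n\geq2$. The Poincar\'e group $P^n=E(n-1,1)$ admits a left invariant complex structure if and only if $n\equiv3\pmod4$. If $n\equiv1\pmod4$, then $S^1\times P^n$ admits one. If $n$ is even, no product of $P^n$ with a compact Lie group admits one.
\end{corol}

\begin{teo}\label{dichotomy}
Let $\fg$ be a real form of a complex simple Lie algebra. The following are equivalent:
\begin{enumerate}
\item[(i)] $\fg\ltimes V$ admits a complex structure for every real module $V$ such that $\dim\fg+\dim V$ is even;
\item[(ii)] for every irreducible real module $V$ there is a compact Lie algebra $\fc$ such that $\fc\oplus(\fg\ltimes V)$ admits a complex structure;
\item[(iii)] $\fg$ has a compact Cartan subalgebra.
\end{enumerate}
\end{teo}

\begin{proof}
Corollary~\ref{list}(i) shows that (iii) implies (i). Applying (i) to $V$ or to $V\oplus\rr$ gives (ii). It remains to disprove (ii) for the algebras \eqref{outer}. Theorem~\ref{signature} does this for $\fso(p,q)$, and Theorem~\ref{cones} does it for $\fsl(2m-1,\rr)$, $\fsl(m,\hh)$ and $E_{6(-26)}$.

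Consider $\fsl(2m,\rr)$ acting on $\Lambda^2\rr^{2m}$, and $E_{6(6)}$ acting on $\rr^{27}$. These pairs have the same complexifications as the last two rows of \eqref{table}. In each case the outer automorphism group of $\fg^{\cc}$ has order two, and neither of the two real forms is of inner type. So the product of the two conjugations of $\fg^{\cc}$ is an inner automorphism. By Schur's lemma, the product of the two conjugations of $V^{\cc}$ lies in the connected group $\widehat G$, which acts by automorphisms of $\fc^{\cc}\oplus(\fg^{\cc}\ltimes V^{\cc})$. Lemma~\ref{twist} now reduces both cases to Theorem~\ref{cones}.
\end{proof}

\begin{rem}
An invariant complex structure on a homogeneous space with isotropy algebra $\fl_0$ is given by a subalgebra $\fq$ with $\fq+\ov\fq=\fl^{\cc}$ and $\fq\cap\ov\fq=\fl_0^{\cc}$. Theorem~\ref{cones} therefore shows more than the non-existence of left invariant structures: whenever the identity component of $P^{2m}$, $m\geq2$, acts transitively on a complex manifold by holomorphic maps, each isotropy algebra contains a non-zero translation.
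\end{rem}

\begin{rem}\label{sharp}
The compact summand in Theorem~\ref{signature} cannot be replaced by $\fe(2)$. In the complexification of $\fe(2)\oplus\fe(1,1)$, take a rotation $h$, a boost $b$, a vector $u\in\cc^2$ with $[h,u]=iu$, and real null vectors $v_\pm$ with $[b,v_\pm]=\pm v_\pm$. Then
\[
b-ih,\qquad v_++u,\qquad v_-+i\ov u
\]
span a complex structure, although $\ker\ad h=\rr\oplus\fe(1,1)$ has none. By \eqref{kernel} and Lemma~\ref{extend}, every even dimensional $\rr^s\oplus\fe(2)\oplus\fe(p,q)$ with $pq$ odd admits a complex structure. The example also shows that the independence condition of Proposition~\ref{exist} is not necessary in general.
\end{rem}

\begin{rem}
By Theorem~\ref{cones}, the equivalence in Theorem~\ref{dichotomy} also holds for $\fsl(m,\cc)$ regarded as a real Lie algebra. We do not know whether it holds for the other complex simple Lie algebras regarded as real ones, or for all semisimple Lie algebras.
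\end{rem}

\section*{References}
\begin{small}
\begin{enumerate}
\item M. L. Barberis and I. G. Dotti, {\it Complex structures on affine motion groups}, arXiv:math/0307375. \label{bd}
\item A. Borel, {\it Linear algebraic groups}, 2nd ed., Springer, 1991. \label{bor}
\item R. Campoamor-Stursberg, I. E. Cardoso and G. P. Ovando, {\it Extending invariant complex structures}, arXiv:1406.4091. \label{cco}
\item R. Campoamor-Stursberg and G. P. Ovando, {\it Invariant complex structures on tangent and cotangent Lie groups of dimension six}, Osaka J. Math. {\bf 49} (2012), 489--513. \label{co}
\item J. Faraut and A. Kor\'anyi, {\it Analysis on symmetric cones}, Oxford University Press, 1994. \label{fk}
\item A. W. Knapp, {\it Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002. \label{kn}
\item B. Kostant, {\it Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. {\bf 74} (1961), 329--387. \label{kos}
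\item J. Kwong and A. Mainenti, {\it Invariant complex structures on $SL(2,\cc)$}, arXiv:2607.20024. \label{km}
\item F. M. Malyshev, {\it Complex homogeneous spaces of semisimple Lie groups of the first category}, Math. USSR-Izv. {\bf 9} (1975), 939--949. \label{mal1}
\item F. M. Malyshev, {\it Complex homogeneous spaces of the Lie group $SO(2k+1,2l+1)$}, Math. USSR-Izv. {\bf 10} (1976), 763--782. \label{mal2}
\item A. Morimoto, {\it Structures complexes invariantes sur les groupes de Lie semi-simples}, C. R. Acad. Sci. Paris {\bf 242} (1956), 1101--1103. \label{mor}
\item A. Otal and L. Ugarte, {\it Six dimensional homogeneous spaces with holomorphically trivial canonical bundle}, arXiv:2305.02654. \label{ou}
\item G. Ovando, {\it Invariant complex structures on solvable real Lie groups}, Manuscripta Math. {\bf 103} (2000), 19--30. \label{ov}
\item D. N. Pham, {\it Samelson complex structures for the tangent Lie group}, arXiv:2406.07241. \label{pham}
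\item H. Samelson, {\it A class of complex analytic manifolds}, Portugal. Math. {\bf 12} (1953), 129--132. \label{sam}
\item D. Snow, {\it Invariant complex structures on reductive Lie groups}, J. Reine Angew. Math. {\bf 371} (1986), 191--215. \label{dsn}
\item J. E. Snow, {\it Invariant complex structures on four dimensional solvable real Lie groups}, Manuscripta Math. {\bf 66} (1990), 397--412. \label{jsn}
\item H.-C. Wang, {\it Closed manifolds with homogeneous complex structure}, Amer. J. Math. {\bf 76} (1954), 1--32. \label{wang}
\end{enumerate}
\end{small}

\end{document}
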